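\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\pr{\text{P}}
\def\ex{\text{E}}
\def\eps{\varepsilon}
\def\cal{\mathcal}

\begin{document}

\title[Ranks in a random search tree]{Vertex ranks in a random search tree: a complete asymptotic expansion and the failure of log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_k$ be the limiting fraction of vertices of a random binary search tree whose nearest descendant leaf is at distance $k$. B\'ona and Pittel placed the tail of $\{c_k\}$ between two different exponentials, and B\'ona conjectured that $\{c_k\}$ is log-concave. We expand $c_k$ to all orders. The expansion begins with $\kappa k^{\beta}e^{-vk}(1+ak^{-1/2})$, where $v\approx2.678$, $\beta\approx2.394$ and $a\approx7.15$ are explicit. It follows that $c_k^2>c_{k-1}c_{k+1}$ for all large $k$. Nevertheless the conjecture is false: we prove that the opposite inequality holds for some $k\ge26$.
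\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and definitions}
The random binary search tree on $n$ vertices is defined recursively. The size of the left subtree of the root is uniform on $\{0,\dots,n-1\}$, and given that size the two subtrees are independent random binary search trees. The \emph{rank} of a vertex is its edge distance from the nearest leaf below it. Let $R_n$ be the rank of a uniformly chosen vertex, and put
\[
c_k=\lim_{n\to\infty}\pr(R_n=k),\qquad T_k=\sum_{j\ge k}c_j .
\]
Let $\alpha_0\approx0.373$ be the smaller positive root of $\alpha+\alpha\log(2/\alpha)=1$, and set
\[
v=1/\alpha_0,\qquad\theta=1-\alpha_0,\qquad\beta=3/(2\theta).
\]
Thus $v=1+\log(2v)$, or equivalently $2e^{-\theta v}=1-\theta$.

\subsection{Recent results}
The limits $c_k$ were shown to exist by B\'ona \cite{Bo} and by Devroye and Janson \cite{DJ}. B\'ona and Pittel \cite{BP} proved that they form the distribution of a random variable $R$, that $\ex[\rho^{R_n}]\to\ex[\rho^R]$ for $\rho<3/2$, and that
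\begin{equation}\label{BP}
\mathrm{const}\cdot e^{-vk}\le T_k\le(6k+1)3^{-k}.
\end{equation}
They conjectured that $\lim k^{-1}\log(1/c_k)$ exists, and asked for the radius of convergence of $\sum_kc_kx^k$. Ranks have since been studied in $m$-ary search trees \cite{HJ} and in plane increasing trees \cite{BP2}, but we know of no published improvement of \eqref{BP}.

The values $c_0,\dots,c_5$ are known exactly \cite{Bo,BP}. They are about $0.333$, $0.3$, $0.212$, $0.109$, $0.0364$ and $0.0074$. These data support the conjecture, raised in \cite{Bo} and repeated in \cite{BP}, that $c_k^2\ge c_{k-1}c_{k+1}$ for all $k\ge1$.

\subsection{Main results}
Our first theorem replaces \eqref{BP} by a complete expansion, and $3/2$ by the optimal constant $e^v\approx14.56$.

\begin{theorem}\label{A}
{\bf (i)} There are $\kappa>0$ and polynomials $P_1,P_2,\dots$ such that, for every $N$,
\[
c_k=\kappa\,k^{\beta}e^{-vk}\Bigl[1+\sum_{i=1}^N\frac{P_i(\log k)}{k^{i/2}}+o(k^{-N/2})\Bigr].
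\]
Here $P_1$ is the constant $3\sqrt{2\pi}\,\alpha_0/(1-\alpha_0)^2$.
{\bf (ii)} For every $\rho>0$ we have $\ex[\rho^{R_n}]\to\ex[\rho^R]$, and the limit is finite if and only if $\rho<e^v$.
\end{theorem}

The second theorem settles the log-concavity conjecture. It is false, but there are only finitely many exceptions.

\begin{theorem}\label{B}
{\bf (i)} There is $k\ge26$ with $c_k^2<c_{k-1}c_{k+1}$.
{\bf (ii)} As $k\to\infty$,
\[
\frac{c_k^2}{c_{k-1}c_{k+1}}=1+\frac{\beta}{k^2}+O(k^{-5/2}).
\]
\end{theorem}

The idea behind Theorem \ref{B}(i) is this. Vertices whose subtree is a path contribute $2^{k+1}/(k+3)!$ to $c_k$. This is invisible in Theorem \ref{A}, yet after multiplication by $e^{vk}$ it has a peak of height above $10^7$ near $k=25$. We show that $e^{vk}T_k$ goes down after that peak, which log-concavity forbids.

For Theorem \ref{A} we treat the recursion for the rank of the root as a perturbed Fisher--KPP equation in discrete time. The term $P_1k^{-1/2}$ corresponds to the correction found for that equation by Ebert and van Saarloos \cite{ES}, proved in \cite{NRR} and refined in \cite{Gr}. We use the theorems of A\"id\'ekon \cite{Ai} and Madaule \cite{Ma} on branching random walks. We also adapt a resolvent decomposition used by Avery and Scheel \cite{AS}, and a Laplace transform identity of Berestycki, Brunet and Derrida \cite{BBD}.

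Sections 2--4 prove Theorems \ref{A} and \ref{B}(ii). Section 5 proves Theorem \ref{B}(i), and can be read directly after Lemma \ref{basic}.

\section{Convergence to a travelling wave}
Let $p_{n,\ge k}$ be the probability that the root of the tree on $n$ vertices has rank at least $k$. It vanishes for $1\le n\le k$. With $p_{0,\ge k}:=1$,
\begin{equation}\label{prec}
p_{n,\ge k+1}=\frac1n\sum_{j=0}^{n-1}p_{j,\ge k}\,p_{n-1-j,\ge k},\qquad n\ge2 .
\end{equation}
So $w_k(x)=\sum_{n\ge1}p_{n,\ge k}x^n$ satisfies $w_{k+1}'=w_k^2+2w_k$. By \cite[Section 3]{BP},
\begin{equation}\label{Tsum}
T_k=2\int_0^1(1-x)w_k(x)\,dx=\sum_{n\ge1}\frac{2p_{n,\ge k}}{(n+1)(n+2)}.
\end{equation}
As in \cite{DJ}, we pass to continuous time. Let $x=1-e^{-t}$ and $q_k(t)=e^{-t}w_k(x)$ for $t\ge0$, and let $q_k(t)=0$ for $t<0$. Then $q_0=x$, $q_1=x^2$, and
\begin{equation}\label{rec}
q_{k+1}=K\bigl[q_k^2+2e^{-t}q_k\bigr],\qquad Kg(t):=\int_0^\infty e^{-s}g(t-s)\,ds .
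\end{equation}
For $N\ge1$ put $I_{k,N}=\int_0^\infty e^{-Nt}q_k\,dt$, so that $T_k=2I_{k,1}$.

\begin{lemma}\label{basic}
The function $e^tq_k(t)$ is nondecreasing. For $t\ge0$ we have $q_{k+1}\le q_k\le x^{k+1}$ and $e^{-t}q_k\le T_k$. Moreover
\begin{equation}\label{mom}
\begin{aligned}
(N+1)I_{k+1,N}&=\int_0^\infty e^{-Nt}q_k^2\,dt+2I_{k,N+1},\\
I_{k,N+1}&\le\frac{N+1}{k+N+3}\,I_{k,N}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The monotonicity and the bound $x^{k+1}$ follow from the definition. Next, $T_k\ge2e^tq_k(t)\int_t^\infty e^{-2s}ds=e^{-t}q_k(t)$. The identity in \eqref{mom} is \eqref{rec} integrated. The inequality holds term by term in $I_{k,N}=\sum_{n>k}p_{n,\ge k}\,N!\,n!/(n+N+1)!$.
\end{proof}

Introduce $s_0=0$, $s_k=-\beta\log k$, $m_k=vk+s_k$, and
\[
W_k(z)=q_k(m_k+z),\qquad Jg(z)=Kg(z+v).
\]

\begin{theorem}\label{wave}
The functions $W_k$ converge locally uniformly to an increasing function $\Phi$ with $0<\Phi<1$ and $\Phi=J[\Phi^2]$. For every $N\ge1$, uniformly in $k$,
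\begin{equation}\label{tails}
W_k(z)\le C_Ne^{Nz}\quad(z\in\mathbb R),\qquad 1-W_k(z)\le C(1+z)e^{-\theta z}\quad(z\ge0).
\end{equation}
\end{theorem}
\begin{proof}
{\bf (i)} Consider the branching random walk in which each particle makes a standard exponential step and then splits in two. Let $S_u$, $|u|=n$, be the positions in generation $n$. For $Fg:=K[g^2]$ we have $F^ng(t)=\ex\prod_{|u|=n}g(t-S_u)$. Put $\tau_n(t)=\pr(\max_{|u|=n}S_u>t)$. Then $\tau_1=1-q_0$ and $1-\tau_{n+1}=F(1-\tau_n)$.

The walk $V(u)=\theta(v|u|-S_u)$ is non-lattice. In its first generation, $\ex\sum e^{-V}=1$, $\ex\sum Ve^{-V}=0$, and $\ex\sum e^{-sV}<\infty$ for $s$ near $1$. So the results of \cite{Ai,Ma} apply. By \cite[Section 3.1]{Ai},
\begin{equation}\label{aid}
\tau_n(m_n+z)\le C(1+z)e^{-\theta z},\qquad z\ge0,\ n\ge1 .
\end{equation}
By \cite[Theorem 1.1]{Ma}, the point process $\{S_u-m_n:|u|=n\}$ converges in law for the vague topology. The limit is a Poisson process of intensity $\mathrm{const}\cdot e^{-\theta y}dy$ with i.i.d.\ decorations, shifted by $\theta^{-1}\log Z$ for an independent $Z\in(0,\infty)$.

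Call $g:\mathbb R\to[0,1]$ \emph{admissible} if it is continuous, equals $1$ near $+\infty$, and is not identically $1$. For such $g$, the convergence just quoted, \eqref{aid} and the exponential formula for Poisson processes give
\begin{equation}\label{mad}
F^ng(m_n+z)\to\Phi_c(z):=\ex\exp(-cZe^{-\theta z}),\qquad c=c(g)\in(0,\infty].
\end{equation}
The convergence is locally uniform, since $F^ng$, like $q_k$, is $1$-Lipschitz.

{\bf (ii)} If $a,b\in[0,1]$ and $|a-b|\le d\le1$, then $|a^2-b^2|\le1-(1-d)^2$. Hence, for $[0,1]$-valued functions,
\[
|g-\tilde g|\le\tau_j(\cdot+s)\ \Longrightarrow\ |F^ng-F^n\tilde g|\le\tau_{n+j}(\cdot+s).
\]
We have $q_k+\tau_1\le1$, and \eqref{rec} shows that $Fq_k\le q_{k+1}$ and $q_{k+1}+\tau_1\le F(q_k+\tau_1)$. Therefore
\begin{equation}\label{sand}
F^nq_j\le q_{n+j}\le F^n(q_j+\tau_1)\le F^nq_j+\tau_{n+1}.
\end{equation}
Taking $j=0$ gives $1-q_n\le\tau_{n+1}$. With \eqref{aid} this proves the second bound in \eqref{tails}.

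For fixed $j$ and $t\to\infty$ we have $1-q_j(t)\le\tau_{j+1}(t)=O(t^je^{-t})$, while $\tau_{j+2}(t+j)\ge t^{j+1}e^{-t-j}/(j+1)!$. So there is an admissible $g_j$ with $|g_j-q_j|\le\tau_{j+2}(\cdot+j)$. Then
\[
|q_k-F^{k-j}g_j|\le\tau_{k-j+1}+\tau_{k+2}(\cdot+j).
\]
Evaluate this at $m_k+z$. By \eqref{aid} and \eqref{mad}, with $b_j=c(g_j)e^{-\theta vj}$,
\[
\lim_{j\to\infty}\limsup_{k\to\infty}|W_k(z)-\Phi_{b_j}(z)|=0 .
\]
Thus $W_k\to\Phi:=\Phi_c$, where $c\in[0,\infty]$ is a limit point of $\{b_j\}$. The tail bound just proved excludes $c=\infty$. Also $q_1+\tau_1$ lies below an admissible function, so \eqref{sand} with $j=1$ excludes $c=0$. Letting $k\to\infty$ in \eqref{rec} gives $\Phi=J[\Phi^2]$.

{\bf (iii)} Let $\eta=e^{-Nv}/4$, and choose $b$ with $\Phi(-b)<\eta$. For all large $j$ we have $q_j\le\eta$ on $[m_j-b-v,m_j-b]$, and consecutive intervals overlap. Since $q_k$ decreases in $k$ and $q_k\le x^{k+1}$, it follows that $W_k\le\eta$ on $(-\infty,-b]$ for large $k$. By \eqref{mom}, the numbers $i_k=\int e^{-Nz}W_k\,dz$ then satisfy
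\[
i_{k+1}\le e^{Nv}\bigl[(\eta+2/k)\,i_k+e^{Nb}\bigr],
\]
so they are bounded. Finally $W_k(z)\le eW_k(z')$ for $z'\in[z,z+1]$, whence $W_k(z)\le e^{1+N(z+1)}i_k$.
\end{proof}

\section{The recursion near the wave}
Put $H=1-\Phi$, and let $Lg=2J[\Phi g]$ be the linearization at $\Phi$. Write $\hat g(\lambda)=\int_{\mathbb R}e^{\lambda z}g(z)\,dz$. For $\Re\lambda<1$, the operator $2J$ multiplies both the function $e^{-\lambda z}$ and the transform $\hat g(\lambda)$ by
\[
\varphi(\lambda)=\frac{2e^{-\lambda v}}{1-\lambda};\qquad
\varphi(\theta+\mu)=\frac{e^{-v\mu}}{1-v\mu}=1+\frac{v^2\mu^2}2+O(\mu^3).
\]
The roots of $1/\varphi(\lambda)=1-\gamma^2$ near $\theta$ are $\lambda(\pm\gamma)$, where
\[
\lambda(\gamma)=\theta-\sqrt2\,\gamma/v+O(\gamma^2)
\]
is analytic at $0$. On the line $\Re\lambda=\theta$ we have $|\varphi|<1$ except at $\theta$. So for all small $\eps\in(0,1/10)$, the only zero of $1-\varphi$ in the strip $|\Re\lambda-\theta|\le2\eps$ is $\theta$. Fix such an $\eps$.

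Let $\cal E_a=e^{-az}L^\infty(\mathbb R)$, and define
\[
X=\cal E_{-2}\cap\cal E_{\theta+\eps},\qquad Y=\cal E_{-2}\cap\cal E_{\theta-\eps},\qquad\ell(g)=\int e^{\theta z}Hg\,dz .
\]
Then $X\subset Y$ and $\|fg\|_X\le C\|f\|_Y\|g\|_Y$. The operator $J$ is bounded on $\cal E_a$ for $a<1$. By \eqref{tails}, $L$ maps $\cal E_a$ boundedly into $\cal E_b$ whenever $b\le a<1$, and $\|W_k-\Phi\|_Y\to0$.

Let $Y^\infty$ consist of the functions that lie in $Y$ together with all their derivatives. From
\begin{equation}\label{der}
(Jg)'=g(\cdot+v)-Jg
\end{equation}
we get $\Phi'\in Y^\infty$. Also $L\Phi'=\Phi'$.

We write $\nabla a_k=a_k-a_{k-1}$. The symbol $O^*(k^{-\nu})$ means $O(k^{-\nu+\delta})$ for every $\delta>0$.

\begin{lemma}\label{lin}
{\bf (a)} For each $r\ge0$, $\|\nabla^rL^m\|_{X\to Y}=O(m^{-3/2-r})$, the differences being taken in $m$.
{\bf (b)} For $g\in Y$, $\|g\|_Y\le C\bigl(\|(1-L)g\|_Y+|\ell(g)|\bigr)$.
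\end{lemma}
\begin{proof}
{\bf (i)} Let $\Sigma_i$ be the random walk with steps $v(1-\xi)$, where $\xi$ is standard exponential. Then
\[
e^{\theta z}|L^mg(z)|\le\|g\|_{\cal E_\theta}\,\ex\prod_{i=1}^m\Phi(z+\Sigma_i).
\]
The right side tends to $0$, because the centered walk is negative infinitely often. Hence $\|L\|_{\cal E_\theta}\le1$, and
\begin{equation}\label{liou}
g\in\cal E_\theta,\quad|\zeta|\le1,\quad g=\zeta Lg\quad\Longrightarrow\quad g=0 .
\end{equation}

On $\cal E_a$, $a<1$, the operator $L$ differs from $g\mapsto2J[1_{(0,\infty)}g]$ by a compact operator. Indeed, after conjugation by $e^{az}$, the difference is multiplication by a function vanishing at $\pm\infty$, followed by convolution with an integrable kernel.

We use Krein's theorem \cite{Kr}: the identity minus a Wiener--Hopf operator with integrable kernel is Fredholm on $L^\infty(0,\infty)$ if its symbol does not vanish, and its index is the winding number of the symbol, up to sign. Consequently $1-\zeta L$ is Fredholm on $\cal E_a$ if $1-\zeta\varphi\ne0$ on the line $\Re\lambda=a$. Up to sign, its index is the winding number of $1-\zeta\varphi$ along that line.

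{\bf (ii)} For $|\zeta|<1$, let $\cal R(\zeta)=\sum_m\zeta^mL^m$ on $\cal E_\theta$. If $|\zeta|=1$ and $\zeta\ne1$, then $1-\zeta\varphi$ has positive real part on $\Re\lambda=\theta$. The index is then $0$, and $1-\zeta L$ is invertible by \eqref{liou}. So $\cal R=1+\zeta L\cal R$ is analytic at such $\zeta$, as an operator from $X$ to $Y$.

Near $\zeta=1$ we split off the slowly decaying mode, following \cite{AS}. Let $\zeta=1-\gamma^2$ and $\xi_\gamma(z)=e^{-\lambda(-\gamma)z}$. Define $\cal A_\gamma:\cal E_{\theta+\eps}\oplus\mathbb C\to\cal E_{\theta+\eps}$ by
\[
\cal A_\gamma(f,c)=(1-\zeta L)(f+c\xi_\gamma)=(1-\zeta L)f+2c\zeta J[H\xi_\gamma].
\]
By \eqref{tails}, $\cal A_\gamma$ is analytic at $\gamma=0$. If $\cal A_0(f,c)=0$, then $f+c\xi_0=L(f+c\xi_0)\in\cal E_\theta$. So $f+c\xi_0=0$ by \eqref{liou}, and hence $c=0$ and $f=0$. Thus $\cal A_0$ is injective.

On the interval of $\omega$ where $|\varphi(\theta+\eps+i\omega)|\ge1$, the argument of $\varphi(\theta+\eps+i\omega)$ is small. Its derivative there is at least $v[(1-v\eps)e^{2v\eps}-1]>0$. So this curve crosses $[1,\infty)$ exactly once, and $1-L$ has index $\pm1$ on $\cal E_{\theta+\eps}$. Being injective, it has index $-1$. Therefore $\cal A_0$ has index $0$ and is invertible.

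For $g\in X$, put $(f,c)=\cal A_\gamma^{-1}g$. Then
\[
f+c\xi_\gamma=g+\zeta L(f+c\xi_\gamma)
\]
is analytic at $\gamma=0$ with values in $Y$, uniformly for $\|g\|_X\le1$. For small $\gamma>0$ it lies in $\cal E_\theta$, so it equals $\cal R(\zeta)g$. We conclude that $\cal R:X\to Y$ continues to a disc of radius greater than $1$, slit along $[1,\infty)$. Near $1$,
\[
(1-\zeta)^r\cal R(\zeta)=(1-\zeta)^r\cal R(1)+O(|1-\zeta|^{r+1/2}).
\]
Part (a) follows from the transfer theorem \cite[Theorem VI.3]{FS}, whose proof by Cauchy's formula applies to operator-valued functions.

{\bf (iii)} The map $g\mapsto((1-L)g,\ell(g))$ is Fredholm on $\cal E_{\theta-\eps}$. Let $g$ be in its kernel. Then $g\in Y$ and $g=2Jg-2J[Hg]$, so
\[
\hat g=\varphi\,\widehat{Hg}/(\varphi-1)\qquad\text{on }\Re\lambda=\theta-2\eps .
\]
Since $\widehat{Hg}(\theta)=\ell(g)=0$, the right side continues up to $\Re\lambda=\theta+\eps$ with at most a simple pole, at $\theta$. By \eqref{der} and integration by parts it is $O(|\lambda|^{-2})$. Moving the contour in the inversion formula gives $g(z)=O(e^{-\theta z})$ as $z\to+\infty$. So $g=0$ by \eqref{liou}.

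The map is therefore bounded below on $\cal E_{\theta-\eps}$. Part (b) follows on writing $g=Lg+(1-L)g$.
\end{proof}

Let $Q_j(z)=q_j(vj+z)$. We show next that near the front $Q_j$ varies slowly with $j$.

\begin{lemma}\label{diff}
For every $r\ge1$, $\ D_k:=\|(\nabla^rQ_k)(s_k+\cdot)\|_Y=O^*(k^{-r})$.
\end{lemma}
\begin{proof}
The norm of $Y$ increases as $\eps$ decreases, so it suffices to prove $D_k=O(k^{-r+\beta\eps})$ for every small $\eps$. We use induction on $r$.

{\bf (i)} Fix a large $k$, and put $u_j=Q_j(s_k+\cdot)-\Phi$. By \eqref{rec},
\begin{equation}\label{urec}
u_{j+1}=Lu_j+\sigma_j,\qquad\sigma_j=J[u_j^2+\pi_j],
\end{equation}
where $\pi_j(z)=2e^{-m_j}e^{-(z-d)}W_j(z-d)$ and $d=s_j-s_k$. For $j\le k$ we have $d\ge0$, and \eqref{tails} gives
\[
|u_j(z)|\le C\min\{e^{2z},1,e^{-(\theta-\eps)(z-d)}\},\qquad\|\pi_j\|_X\le Ce^{-m_j+(\theta+\eps)d}.
\]
Hence $\|\sigma_j\|_X\le Ce^{(\theta+\eps)d}\le C(k/(j+1))^{3/2+\beta\eps}$.

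Let $\eta>0$ be small. Let $\chi_j=\chi(j/k)$, where $\chi:\mathbb R\to[0,1]$ is smooth, equals $0$ below $1-2\eta$, and equals $1$ above $1-\eta$. Solving \eqref{urec} and taking differences, we obtain
\[
\nabla^ru_k=(\nabla^rL^k)u_0+\sum_{j<k}(1-\chi_j)(\nabla^rL^{k-1-j})\sigma_j+\sum_{j<k}L^{k-1-j}\nabla^r(\chi_j\sigma_j).
\]

{\bf (ii)} Write $u_0=H-h$, where $h=\tau_1(s_k+\cdot)$ has norm $k^{3/2+\beta\eps}$ in $\cal E_{\theta+\eps}$. We have $(L-1)H=-J[H^2]\in\cal E_{\theta+\eps}$, and $L$ maps $\cal E_{\theta+\eps}$ into $X$. So the first term is $O(k^{-r+\beta\eps})$ in $Y$, by Lemma \ref{lin}(a). The same bound holds for the first sum, where $k-j\ge\eta k$.

In the last sum only $j\ge(1-2\eta)k$ occur, and the terms with $\pi_j$ are exponentially small. For these $j$, translation by $s_k-s_j$ has norm at most $2$ on $Y$. Also $\|u_j\|_Y+\|u_{j-r}\|_Y\le C\eta$ for large $k$, with $C$ independent of $\eta$. Leibniz's rule and the induction hypothesis give, in $X$,
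\[
\nabla^r(\chi_ju_j^2)=\chi_j(u_j+u_{j-r})\nabla^ru_j+O^*(k^{-r}).
\]
Since $\sum_m\|L^m\|_{X\to Y}<\infty$, we arrive at
\[
D_k\le C_\eta k^{-r+\beta\eps}+C\eta\max_{(1-2\eta)k\le j<k}D_j .
\]
If $C\eta(1-2\eta)^{-r}\le1/2$, it follows that $k^{r-\beta\eps}D_k$ is bounded.
\end{proof}

\section{The expansion of $c_k$}
Call a sequence $\{a_k\}$ \emph{regular of order $\nu$} if $\nabla^ra_k=O^*(k^{-\nu-r})$ for all $r\ge0$. Say that it has an \emph{expansion of order $\nu$} if, up to $O^*(k^{-\nu})$, it is a finite linear combination of the monomials $k^{-i/2}\log^lk$ with $0\le i<2\nu$.

For sequences in any normed space, and integers $h\ge1$ and $1\le r<N$,
\begin{equation}\label{interp}
\|\nabla^ra_k\|\le C_N\max_{k-Nh\le j\le k}\bigl(h^{-r}\|a_j\|+h^{N-r}\|\nabla^Na_j\|\bigr).
\end{equation}
To see this, approximate $a_{k-m}$ by its Newton polynomial of degree $N-1$ in $m$, and bound that polynomial through its values at $0,h,\dots,(N-1)h$. We apply \eqref{interp} with $h=\lceil k^{1-\delta}\rceil$, $\delta$ small and $N$ large. It shows that if $a_k=O^*(k^{-\nu})$ and $\nabla^Na_k=O^*(k^{-N})$ for all $N$, then $\{a_k\}$ is regular of order $\nu$.

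Let $\nabla^{l/2}$ denote multiplication of the generating function $\sum_{k\ge0}a_k\zeta^k$ by $(1-\zeta)^{l/2}$.

\begin{lemma}\label{half}
{\bf (a)} If $\{a_k\}$ is regular of order $\nu>1$, then for some constants $C_i$,
\[
\nabla^{1/2}a_k=\sum_{0\le i<\nu-1}C_ik^{-3/2-i}+O^*(k^{-\nu-1/2}).
\]
{\bf (b)} If $\{a_k\}$ is regular of order $3/2$ and has an expansion of order $\nu\ge3/2$, then $\nabla^{l/2}a_k$ has an expansion of order $\nu+l/2$, for each $l\ge1$.

\noindent{\bf (c)} If $\{a_k\}$ is regular of order $3/2$ and $a_k=k^{-3/2}(b\log k+b')+O^*(k^{-2})$, then
\[
\nabla^{1/2}a_k=Ck^{-3/2}+2\sqrt\pi\,b\,k^{-2}+O^*(k^{-5/2}).
\]
\end{lemma}
\begin{proof}
(a) We have $\nabla^{1/2}a_k=\sum_j\omega_{k-j}a_j$, where $\omega_m=[\zeta^m]\sqrt{1-\zeta}$. Let $I=\lceil\nu-1\rceil$. For $j\le k/2$,
\[
\omega_{k-j}=\sum_{i<I}k^{-3/2-i}f_i(j)+O\bigl(k^{-3/2-I}(1+j)^I\bigr),
\]
with $f_i$ a polynomial of degree at most $i$. Multiply by $a_j$, sum over $j\le k/2$, and complete the convergent series $\sum_jf_i(j)a_j$. This gives the stated terms, with the stated error. The terms with $j>k/2$ contribute
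\[
a_k\sum_{m<k/2}\omega_m+\sum_{m<k/2}\omega_m(a_{k-m}-a_k)=O^*(k^{-\nu-1/2}),
\]
because $\sum_{m<k/2}\omega_m=O(k^{-1/2})$ and $|a_{k-m}-a_k|=m\,O^*(k^{-\nu-1})$.

(b), (c) By \eqref{interp}, the remainder in the expansion of $a_k$ is regular of order $\nu$. It is therefore handled by integer differences and (a). For the monomials we use \cite[Section VI.8]{FS}. The function $\sum_{k\ge1}k^{-s}\zeta^k$ is analytic off $[1,\infty)$. Near $1$ it equals $\Gamma(1-s)w^{s-1}$ plus a power series in $w=-\log\zeta$. This formula may be differentiated in $s$, and at integer $s$ it holds as a limit, which produces an extra logarithm.

So the generating function of each monomial has a full expansion in terms $(1-\zeta)^{n/2}\log^m(1-\zeta)$. Multiplying by $(1-\zeta)^{l/2}$ and transferring to coefficients proves (b). For (c), the singular parts belonging to $k^{-3/2}$ and $k^{-3/2}\log k$ are $-2\sqrt{\pi w}$ and $2\sqrt{\pi w}\log w+C\sqrt w$. It remains to note that $[\zeta^k](1-\zeta)\log(1-\zeta)=1/(k(k-1))$.
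\end{proof}

Put $g_k=W_k-\Phi$, $h_k=1-Q_k$ and $n_k=h_k^2+2e^{-vk-z}Q_k$. Then \eqref{rec} reads $h_{k+1}=J[2h_k-n_k]$. For $|\lambda-\theta|\le\eps$,
\begin{equation}\label{nhat}
\hat n_k(\lambda)=k^{-\beta\lambda}\int e^{\lambda z}(H-g_k)^2\,dz+O(e^{-k}).
\end{equation}
Define
\[
a_k(\gamma)=\hat n_k(\lambda(\gamma))-2\cdot1_{\{k=0\}}\hat h_0(\lambda(\gamma))=\sum_{l\ge0}a^{(l)}_k\gamma^l ,
\]
where $\hat h_0(\lambda)=1/(\lambda(1-\lambda))$. The next lemma is a coefficientwise form of the identity in \cite{BBD}.

\begin{lemma}\label{magic}
Each sequence $\{a^{(l)}_k\}$ is regular of order $3/2$, and for every $p\ge1$,
\begin{equation}\label{mag}
a_k^{(0)}=-\sum_{l=1}^{4p}\nabla^{l/2}a_k^{(l)}+O(k^{-p}).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{diff} and Leibniz's rule, $\nabla^r\hat n_k(\lambda)=O^*(k^{-\beta\Re\lambda-r})$ uniformly for $|\lambda-\theta|\le\eps$. Cauchy's estimates on arbitrarily small circles give the regularity. Write
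\[
a_k(\gamma)=\sum_{l\le4p}a_k^{(l)}\gamma^l+\gamma^{4p+1}\tilde a_k(\gamma).
\]
On a fixed small disc, the same estimates show that $\nabla^p\tilde a_k$ and each of its $\gamma$-derivatives is $O(k^{-5/4-p})$.

Let $\zeta\ne1$ lie on the unit circle near $1$, and let $\gamma=\sqrt{1-\zeta}$ and $\lambda=\lambda(\gamma)$. Since $|\arg\gamma|\le\pi/4$, we have $0<\Re\lambda<\theta$. So $\hat h_k(\lambda)\to0$ by \eqref{tails}. Also $\zeta\hat h_{k+1}(\lambda)=\hat h_k(\lambda)-\hat n_k(\lambda)/2$. Telescoping gives $\sum_k\zeta^ka_k(\gamma)=0$. Summing by parts, with $\tilde a_k=0$ for $k<0$, we get
\[
G(\zeta):=\sum_{l\le4p}(1-\zeta)^{l/2}\sum_ka_k^{(l)}\zeta^k=-\gamma^{2p+1}\sum_k\zeta^k\nabla^p\tilde a_k(\gamma).
\]
Each derivative of the right side along the circle costs a factor $O(k)$ or $O(|\gamma|^{-2})$. So $G$ is of class $C^p$ on the circle near $1$. It is $C^p$ on the rest of the circle too, by summation by parts and regularity. Hence $[\zeta^k]G=O(k^{-p})$, which is \eqref{mag}.
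\end{proof}

\begin{theorem}\label{exp}
The sequence $\{g_k\}$ has expansions of every order in $Y$, with coefficients in $Y^\infty$. Moreover $g_k=P_1k^{-1/2}\Phi'+O^*(k^{-1})$.
\end{theorem}
\begin{proof}
Let $A=\int e^{\theta z}H^2dz$. From \eqref{urec} with $j=k$, and from \eqref{nhat},
\begin{align}
(1-L)g_k&=J[g_k^2]-(\nabla Q_{k+1})(s_k+\cdot)+O(e^{-k/2}),\label{one}\\
2\ell(g_k)&=A-k^{3/2}a_k^{(0)}+\int e^{\theta z}g_k^2\,dz+O(e^{-k/2}).\label{two}
\end{align}

{\bf (i)} By Lemma \ref{half}(a), the term $l=1$ in \eqref{mag} has the form $Ck^{-3/2}+O^*(k^{-2})$. Each term with $l\ge2$ has the form $Ck^{-3/2}+O^*(k^{-5/2})$. Since $g_k\to0$, we have $k^{3/2}a_k^{(0)}\to A$. Therefore $k^{3/2}a_k^{(0)}=A+O^*(k^{-1/2})$. Lemmas \ref{lin}(b) and \ref{diff} now give
\[
\|g_k\|_Y\le C\|g_k\|_Y^2+O^*(k^{-1/2}),
\]
so $g_k=O^*(k^{-1/2})$.

By \eqref{nhat} it follows that
\[
a_k^{(1)}=(\sqrt2/v)\,k^{-3/2}(A\beta\log k+C)+O^*(k^{-2}).
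\]
Then \eqref{mag}, Lemma \ref{half}(c), \eqref{one} and \eqref{two} yield
\[
\ell(g_k)=\frac{\sqrt{2\pi}\,\beta A}{v}\,k^{-1/2}+O^*(k^{-1}),\qquad(1-L)g_k=O^*(k^{-1}).
\]
We have $(1-L)\Phi'=0$, $\ell(\Phi')=\theta A/2$ and $P_1=2\sqrt{2\pi}\beta/(\theta v)$. So Lemma \ref{lin}(b), applied to $g_k-P_1k^{-1/2}\Phi'$, proves the second assertion.

{\bf (ii)} Suppose that $g_k$ has an expansion of order $\nu\in\{1,\frac32,2,\dots\}$ with coefficients in $Y^\infty$. We show that the right sides of \eqref{one} and \eqref{two} have expansions of order $\nu+1/2$.

This is clear for the terms with $g_k^2$, since $g_k=O(k^{-1/2})$. By \eqref{nhat}, each $a_k^{(l)}$ has an expansion of order $\nu+3/2$. So $a_k^{(0)}$ has one of order $\nu+2$, by \eqref{mag} and Lemma \ref{half}(b).

It remains to treat $(\nabla Q_{k+1})(s_k+\cdot)=u_{k+1}-u_k$. Let $\widetilde W_j$ be $\Phi$ plus the finite sum in the expansion of $g_j$. For $k/2\le j\le k+1$ put
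\[
\tilde u_j=\widetilde W_j(\cdot+s_k-s_j)-\Phi .
\]
This is a smooth $Y$-valued function of the real variable $j$, with $r$-th derivative $O(k^{-r})$. We have $u_j-\tilde u_j=O^*(k^{-\nu})$, and by Lemma \ref{diff} its $r$-th differences are $O^*(k^{-r})$. By \eqref{interp}, its first difference is $O^*(k^{-\nu-1})$. Taylor's formula expands $\tilde u_{k+1}-\tilde u_k$ to every order, with coefficients in $Y^\infty$.

Thus $((1-L)g_k,\ell(g_k))$ has an expansion of order $\nu+1/2$ in $Y\oplus\mathbb C$. By Lemma \ref{lin}(b), the map $g\mapsto((1-L)g,\ell(g))$ is an isomorphism onto a closed subspace. Projecting to the quotient by this subspace, and using the uniqueness of expansions, we see that all coefficients lie in the subspace. Applying the inverse map expands $g_k$ to order $\nu+1/2$. Each coefficient $f$ satisfies $f-Lf\in Y^\infty$, so $f\in Y^\infty$ by \eqref{der}. The induction is complete.
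\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and Theorem \ref{B}(ii)]
We have
\[
T_k=2k^\beta e^{-vk}\int e^{-z}(\Phi+g_k)\,dz .
\]
The functional $g\mapsto\int e^{-z}g$ is bounded on $Y$, and $\int e^{-z}\Phi'=\int e^{-z}\Phi$. Since $c_k=T_k-T_{k+1}$, Theorem \ref{exp} gives Theorem \ref{A}(i), with $\kappa=2(1-e^{-v})\int e^{-z}\Phi\,dz$.

Take logarithms in that expansion with $N=6$, and then take second differences. The term $\beta\log k$ gives $-\beta k^{-2}+O(k^{-4})$, and all others give $O(k^{-5/2})$. This proves Theorem \ref{B}(ii).

For $m<n$, the expected number of vertices whose subtree has size $m$ is $2(n+1)/((m+1)(m+2))$. Each such subtree is a random binary search tree; see \cite[Section 3]{BP}. So $n\pr(R_n\ge k)\le(n+1)T_k+p_{n,\ge k}$ by \eqref{Tsum}. For $n\ge2$ and $k\ge1$, \eqref{prec} and \eqref{Tsum} give
\[
p_{n,\ge k}\le\frac2n\sum_{j=1}^{n-1}p_{j,\ge k-1}\le(n+1)T_{k-1}.
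\]
Hence $\pr(R_n\ge k)\le3T_{k-1}$. Theorem \ref{A}(ii) follows by dominated convergence if $\rho<e^v$, and by Fatou's lemma if $\rho\ge e^v$.
\end{proof}

\section{Explicit bounds and the log-concavity conjecture}
We first bound $q_{26}$ from above by means of Abel polynomials. We then carry the bound forward through a chain of $L^p$ inequalities. For $k\ge1$ put
\[
t_k=\frac{5k}2-\frac{11}6,\qquad A_k=e^{-t_k}\frac{2^k(5k/2)^{k-1}}{k!},\qquad\psi_k(z)=ze^{-z}\Bigl(1+\frac{2z}{5k}\Bigr)^{k-1}.
\]
Let $\omega=\log5-3/2=0.109437\dots$. Since $e^{11/6}/(2.5\sqrt{2\pi})=0.9981\dots$, Stirling's formula gives
\begin{equation}\label{Ak}
0.998\,e^{-1/(12k)}\le A_k\,k^{3/2}e^{-\omega k}\le1 .
\end{equation}

\begin{lemma}\label{abel}
For $1\le k\le25$ and $z\ge0$, $\ q_{k+1}(t_k+z)\le1-A_k\psi_k(z)$.
\end{lemma}
\begin{proof}
{\bf (i)} For $t\ge0$ let $b_k(t)=e^t(1-q_{k+1}(t))-1$, so that $0\le b_k\le e^t$. By \eqref{rec},
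\[
b_{k+1}'=e^{-t}+2b_k-e^{-t}b_k^2,\qquad b_{k+1}(0)=0 .
\]
Let $f_k(t)=0$ for $t<t_k$. For $t=t_k+z$, $z\ge0$, let
\[
f_k(t)=e^tA_k\psi_k(z)=\frac{2^k}{k!}(t-t_k)(t+11/6)^{k-1}.
\]
Then $f_{k+1}'=2f_k$ for $t>t_{k+1}$. It suffices to show that $b_k\ge f_k$.

Since $b_0=x$, we have $b_1=2t-x-x^3/3\ge2(t-2/3)$. This settles $k=1$. Suppose that $b_k\ge f_k$. The function $b\mapsto2b-e^{-t}b^2$ increases on $[0,e^t]$. So for $t\ge t_{k+1}$,
\begin{align*}
b_{k+1}(t)-f_{k+1}(t)&\ge2\int_{t_k}^{t_{k+1}}f_k\,ds-\int_{t_k}^\infty e^{-s}f_k^2\,ds\\
&=e^{t_k}A_k\Bigl[\frac{25k}{2(k+1)}-A_k\mu_2\Bigr].
\end{align*}
Here $\mu_i=\int_0^\infty z^iw(z)\,dz$ and $w(z)=e^{-z}(1+2z/(5k))^{2k-2}$.

We show below that $\mu_2\le4k$. It is then enough that $(k+1)A_k\le25/8$ for $k\le24$. The function $(k+1)k^{-3/2}e^{\omega k}$ is log-convex, and its values at $1$ and $24$ are below $2.24$ and $2.95$. So \eqref{Ak} completes the induction.

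{\bf (ii)} Integrating the derivatives of $(5k/2+z)w$ and $z(5k/2+z)w$, we find
\[
2\mu_1+(k+2)\mu_0=5k,\qquad2\mu_2+k\mu_1=5k\mu_0 .
\]
If $\mu_2\ge4k$, these equations give
\[
\mu_1\le\frac{17k-16}{k+12},\qquad\mu_0\ge\frac{5k+16}{k+12}.
\]
A log-concave density on $[0,\infty)$ has variance at most the square of its mean \cite{BaP}, so $\mu_0\mu_2\le2\mu_1^2$. Hence $2k(5k+16)(k+12)\le(17k-16)^2$, that is, $k(10k^2-137k+928)\le256$. This is impossible, since the quadratic factor always exceeds $458$.
\end{proof}

From now on, $\|\cdot\|_p$ is the $L^p$ norm for the probability measure $e^{-t}dt$ on $[0,\infty)$.

\begin{lemma}\label{512}
We have $\|q_{26}\|_{512}^{512}\le e^{-69.78}$.
\end{lemma}
\begin{proof}
Since $t_{25}=182/3$, it suffices to show that
\begin{equation}\label{goal}
\int_{-t_{25}}^\infty e^{-z}q_{26}(t_{25}+z)^{512}\,dz\le1.1\cdot10^{-4}.
\end{equation}

{\bf (i)} The minimum of $k^{-3/2}e^{\omega k}$ over $k>0$ is $(2e\omega/3)^{3/2}>0.088$. So $A_k\ge0.08$ by \eqref{Ak}. On $[1/4,11/4]$ we have $\psi_k(z)\ge ze^{-z}\ge0.175$. By Lemma \ref{abel}, $q_{k+1}\le0.986$ on $[t_k+1/4,t_{k+1}+1/4]$ for $k\le25$. Also $q_0<0.61$ up to $t_1+1/4$, and $q_k$ decreases in $k$. Hence
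\[
q_k\le0.986\quad\text{on }(-\infty,t_k+1/4],\qquad1\le k\le26 .
\]
If $q_k\le a$ on a left half-line, then $q_{k+1}\le a^2+2T_k$ there, by \eqref{rec} and Lemma \ref{basic}. By \eqref{BP}, $2T_k<10^{-8}$ for $k\ge22$. Start from $k=25$, $24$ and $22$ in turn. We find that $q_{26}(t_{25}+z)$ is at most $0.9722$ for $z\le1/4$, at most $0.9452$ for $z\le-9/4$, and at most $0.8$ for $z\le-29/4$. So the range $z\le1/4$ contributes to \eqref{goal} at most
\[
e^{9/4}(0.9722)^{512}+e^{29/4}(0.9452)^{512}+e^{182/3}(0.8)^{512}<0.6\cdot10^{-5}.
\]

{\bf (ii)} By \eqref{Ak}, $512A_{25}\ge62.8$. So for $z\ge1/4$ the integrand in \eqref{goal} is at most $e^{-z-\Lambda(z)}$, where $\Lambda=62.8\,\psi_{25}$. We have
\[
\Lambda(1/4)>13.4,\quad\Lambda(5)>13.4,\quad\Lambda(6)>8.4,\quad\Lambda(12)>0.31>8.4\,e^{-10/3}.
\]
The function $\Lambda$ is log-concave. Hence $\Lambda\ge13$ on $[1/4,5]$, $\Lambda\ge8.4$ on $[5,6]$, and $\Lambda\ge8.4\,e^{-5(z-6)/9}$ on $[6,12]$. Extend the integral of the last bound to the whole line. These three intervals and $[12,\infty)$ then contribute at most
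\begin{multline*}
e^{-13.25}+e^{-13.4}+e^{-6}(8.4)^{-9/5}\Gamma(14/5)+e^{-12}\\
<(0.18+0.16+9.02+0.62)\cdot10^{-5}.
\end{multline*}
Together with (i), this proves \eqref{goal}.
\end{proof}

\begin{theorem}\label{drop}
We have $T_{35}<1.9\cdot10^{-12}\,T_{25}$.
\end{theorem}
\begin{proof}
{\bf (i)} For a function supported on $[0,\infty)$, a shift to the right by $s$ multiplies $\|\cdot\|_p$ by $e^{-s/p}$. So Minkowski's inequality and \eqref{rec} give
\begin{equation}\label{hardy}
\|q_{k+1}\|_p\le\frac p{p+1}\bigl(\|q_k\|_{2p}^2+2\|e^{-t}q_k\|_p\bigr).
\end{equation}
Suppose that $\|q_k\|_{2p}^{2p}\le e^{-d}$ with $d\le77$. Since $e^{-t}q_k\le T_k$, it follows that
\[
\|q_{k+1}\|_p^p\le\exp\Bigl(-d-1+\frac1{2p}+2pT_ke^{77/p}\Bigr).
\]
Apply this for $(k,p)=(26,256),(27,128),\dots,(32,4)$. By \eqref{BP}, $T_{26}<6.2\cdot10^{-11}$ and $T_{32}<1.1\cdot10^{-13}$. So the last term in the exponent is below $10^{-3}$ at each of the seven steps. The terms $1/(2p)$ add up to less than $1/4$. By Lemma \ref{512},
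\[
\|q_{33}\|_4^4\le e^{-69.78-7+0.25+0.007}<e^{-76.52}<5.86\cdot10^{-34}.
\]

{\bf (ii)} The tree on $26$ vertices is a path with probability $2^{25}/26!$. So \eqref{Tsum} gives
\[
T_{25}\ge2^{26}/28!>2.2\cdot10^{-22}.
\]
Put $\Theta=10^{-12}T_{25}$. Then $\|q_{33}\|_4^4\le2.67\,\Theta$. By \eqref{BP},
\begin{equation}\label{Tsq}
T_k^2\le T_kT_{25}\le0.036\cdot3^{33-k}\,\Theta,\qquad25\le k\le33 .
\end{equation}
By \eqref{mom}, $I_{k,2}\le T_k/(k+4)$. Hence $\|e^{-t}q_{33}\|_2^2\le T_{33}I_{33,2}\le0.001\,\Theta$. Now \eqref{hardy} with $p=2$ yields
\[
\|q_{34}\|_2^2\le\tfrac49\bigl(\sqrt{2.67}+2\sqrt{0.001}\bigr)^2\Theta<1.285\,\Theta .
\]

{\bf (iii)} We have $\int e^{-2t}q_k^2\,dt\le T_kI_{k,1}=T_k^2/2$. So \eqref{mom} with $N=2$ gives
\[
I_{k+1,2}\le\frac2{k+5}\,I_{k,2}+\frac{T_k^2}6 .
\]
Iterate this from $I_{25,2}\le T_{25}/29$, and use \eqref{Tsq}:
\[
2I_{34,2}\le\frac{2^{10}\,T_{25}}{29\cdot30\cdots38}+\frac13\sum_{k=25}^{33}\frac{T_k^2}{15^{33-k}}\le(0.597+0.015)\,\Theta .
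\]
Finally, \eqref{mom} with $N=1$ gives $T_{35}=\|q_{34}\|_2^2+2I_{34,2}<1.9\,\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Suppose that $c_k^2\ge c_{k-1}c_{k+1}$ for all $k\ge26$. All $c_k$ are positive, as the paths show. So $c_{k+1}/c_k$ is nonincreasing for $k\ge25$. By the lower bound in \eqref{BP}, its limit is at least $e^{-v}$. Hence $c_{k+10}\ge e^{-10v}c_k$ for all $k\ge25$, and summing gives $T_{35}\ge e^{-10v}T_{25}$. But $v<2.68$, because $2.68>1+\log5.36$. So $e^{-10v}>2.29\cdot10^{-12}$, contradicting Theorem \ref{drop}.
\end{proof}

\noindent{\bf Remarks.} {\bf (i)} It was also suggested in \cite{Bo} that each fixed initial segment of $\{\pr(R_n=k)\}_k$ might be log-concave for large $n$. The inequality in Theorem \ref{B}(i) is strict, so this is false as well.
{\bf (ii)} By Theorem \ref{B}, the set of $k$ with $c_k^2<c_{k-1}c_{k+1}$ is finite and nonempty. Our proof does not identify its elements, and it does not give the numerical value of $\kappa$.

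\end{document}
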